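\documentclass[reqno,12pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\Vol}{Vol}

\title[Large Steklov eigenvalues]{Large Steklov eigenvalues from two vector fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Girouard and Polymerakis proved that the first non-zero Steklov eigenvalue can be made arbitrarily large, with the boundary metric and the volume held fixed, on certain product manifolds and on manifolds whose boundary is a connected product. This note gives a short and elementary proof. It uses no product structure: on every compact connected Riemannian manifold with boundary of dimension at least three, one can preserve both the volume element and the metric near the boundary.
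\end{abstract}

\maketitle

\section{\bf Introduction}

Consider a compact connected Riemannian manifold $(M,g)$ of dimension $m$ with non-empty smooth boundary $\Sigma$. A number $\sigma$ is a \emph{Steklov eigenvalue} of $M$ if some non-zero harmonic function $f$ satisfies $\partial_\nu f=\sigma f$ on $\Sigma$, where $\nu$ is the outward unit normal. These eigenvalues form a sequence
\[
0=\sigma_0(M,g)<\sigma_1(M,g)\leq\sigma_2(M,g)\leq\cdots\to\infty.
\]
We refer to \cite{CGGS} for background. Our concern is whether $\sigma_1$ stays bounded when the metric varies while the volume of $M$ and the metric on $\Sigma$ are fixed.

It does on an orientable surface of genus $\gamma$, where Kokarev \cite{Ko} bounded the product of $\sigma_1$ and the boundary length by $8\pi(\gamma+1)$. For $m\geq3$, Colbois, El Soufi and Girouard \cite{CEG} made $\sigma_1$ large by conformal changes that fix the boundary, but an inequality of Fraser and Schoen \cite{FS} then forces the volume to diverge. Cianci and Girouard \cite{CG} obtained examples of fixed volume for $m\geq4$, assuming that the boundary is connected and carries a suitable Killing field.

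Dimension three was reached by Girouard and Polymerakis \cite[Theorems 2 and 3]{GP}, who proved that $\sigma_1$ is unbounded in two situations:
\begin{enumerate}
\item[(a)] $M=B^n\times F^k$ is a Riemannian product with $F$ closed and $n>k\geq1$, and the metrics are required to equal $g$ near $\Sigma$ and to have the volume element of $g$;
\item[(b)] $\Sigma$ is a connected Riemannian product of two closed manifolds of positive dimension, and the metrics are required to equal $g$ on $\Sigma$ and to have the total volume of $g$.
\end{enumerate}
In both situations $m\geq3$, so both results are contained in the following theorem.

\begin{theorem}\label{thm:main}
Let $(M,g)$ be a compact connected Riemannian manifold of dimension $m\geq3$ with non-empty boundary $\Sigma$. There are smooth Riemannian metrics $(g_\eps)_{\eps>0}$ on $M$, each equal to $g$ in a neighborhood of\, $\Sigma$, such that $dV_{g_\eps}=dV_g$ and
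\[
\sigma_1(M,g_\eps)\xrightarrow{\eps\to0}+\infty.
\]
\end{theorem}

The boundary may be disconnected and $M$ need not be orientable. To our knowledge the statement is new in this generality. It covers, for example, the Euclidean three-ball, to which the results of \cite{CG,GP} do not apply. By Kokarev's bound, the hypothesis $m\geq3$ cannot be dropped.

\subsection{The role of two vector fields}
The proof in \cite{GP} decomposes the spectrum of a warped product into spectra of weighted problems on the base, a method developed further in \cite{BCGGL}. The weighted eigenvalues are estimated by Fourier expansion and a case analysis, and the results are transferred by quasi-isometries and mixed Steklov--Neumann problems. None of these tools is needed here.

We use two observations instead. First, when $m\geq3$, the derivatives along \emph{any} two vector fields $X,Y$ can be given a large weight in the Dirichlet energy without changing the volume element, because a third direction is available to compensate. Second, two vector fields suffice for a Poincar\'e inequality. The model is $\mathbb{T}^2\times[0,1]$ with coordinates $(x,y,t)$, where we take $X=\partial_t$, and $Y=\partial_x$ for $t\leq1/3$, $Y=\partial_y$ for $t\geq2/3$. A function annihilated by $X$ is independent of $t$. If $Y$ annihilates it too, it is independent of $x$ and $y$ as well.

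Producing large Laplace eigenvalues by shrinking a metric along a non-integrable distribution is a known idea. It appears in work of Bleecker \cite{Bl}, on which \cite{CG} is based, and of L.~Polterovich \cite{Po}, and it was extended to singular distributions by Mangoubi \cite{Ma}. The last two papers rely on H\"ormander's bracket condition, which we replace by a one-variable inequality. The second observation is an analytic counterpart of the theorem of Levitt and Sussmann \cite{LS} that a connected manifold is controllable by two vector fields. Our last step passes from a connected interior region to the boundary across a collar of small resistance. For that mechanism, see \cite{CEG} and the work of Chakradhar, Colbois and Hassannezhad \cite{CCH}. No result from these papers is used in the proof.

\subsection{Plan}
Section \ref{sec:prelim} fixes notation and recalls two textbook facts. The vector fields are constructed in Section \ref{sec:poincare}. In Section \ref{sec:large} we write down the metrics and prove Theorem \ref{thm:main}.

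\section{\bf Preliminary material}\label{sec:prelim}

From now on $(M,g)$ is as in Theorem \ref{thm:main}. We write $\|\cdot\|_A$ for the norm of $L^2(A)$, taken with respect to $dV_g$ if $A\subset M$ and to Lebesgue measure if $A\subset\R^m$. The letter $C$ denotes positive constants that depend neither on the function $f$ nor on $\eps$.

\subsection{The variational characterization}
The eigenvalue $\sigma_1(M,g)$ is the largest number $\sigma$ such that
\begin{equation}\label{eq:var}
\sigma\,\min_{c\in\R}\int_\Sigma(f-c)^2\,dV_\Sigma\leq\int_M|df|_g^2\,dV_g
\qquad\text{for all }f\in C^\infty(M).
\end{equation}

\subsection{A Morse function and a collar}
There is a smooth function $\rho\colon M\to[0,\infty)$ with $\rho^{-1}(0)=\Sigma$ that has finitely many critical points, none of them on $\Sigma$ \cite[Theorem 2.5]{Mi}. After multiplying $\rho$ by a constant, we may assume that its critical values exceed $2$. Away from the critical points set
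\[
Z=\frac{\grad\rho}{|\grad\rho|_g^2},\qquad\text{so that}\qquad Z\rho=1.
\]
The flow of $Z$ identifies $\{\rho\leq2\}$ with $\Sigma\times[0,2]$. On this collar $\rho(x,t)=t$ and $Z=\partial_t$.

\section{\bf A Poincar\'e inequality for two vector fields}\label{sec:poincare}

We start in a Euclidean box. If the vertical derivative is controlled everywhere, then each horizontal derivative is needed only on one slab.

\begin{prop}\label{prop:box}
Let $I$ be a bounded open interval and let $J_1,\dots,J_{m-1}\subset I$ be intervals of positive length. Set $Q=(0,1)^{m-1}\times I$ and $Q_i=(0,1)^{m-1}\times J_i$. Then every $f\in C^\infty(\overline Q)$ satisfies
\[
\min_{c\in\R}\|f-c\|_Q\leq C\Big(\|\partial_mf\|_Q+\sum_{i=1}^{m-1}\|\partial_if\|_{Q_i}\Big).
\]
\end{prop}

\begin{proof}
We adapt the usual tensorization argument. Let $P_i$ denote averaging in the variable $x_i$. It is an orthogonal projection of $L^2(Q)$, and also of $L^2(Q_i)$ if $i<m$. Put $v=P_mf$. The Poincar\'e inequality on an interval gives
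\[
\|f-v\|_Q\leq|I|\,\|\partial_mf\|_Q,\qquad
\|f-P_if\|_{Q_i}\leq\|\partial_if\|_{Q_i}\quad(i<m).
\]
For $i<m$, the function $v-P_iv=(1-P_i)(v-f)+(f-P_if)$ does not depend on $x_m$. Hence
\[
\Big(\frac{|J_i|}{|I|}\Big)^{1/2}\|v-P_iv\|_Q=\|v-P_iv\|_{Q_i}
\leq|I|\,\|\partial_mf\|_Q+\|\partial_if\|_{Q_i}.
\]
Now $c=P_1\cdots P_{m-1}v$ is a constant, and
\[
f-c=(f-v)+\sum_{i=1}^{m-1}P_1\cdots P_{i-1}(v-P_iv).
\]
Taking norms in $L^2(Q)$ gives the claim.
\end{proof}

On $M$ we use $\rho$ as the vertical coordinate of every box. All the slabs can then be placed at different heights, so a single vector field serves for all of them.

\begin{prop}\label{prop:fields}
There are smooth vector fields $X,Y$ on $M$, with $X=\partial_t$ on $\Sigma\times[0,2]$, and an open set $U\supset\Sigma\times[1,2]$, with $\overline U\cap\Sigma=\emptyset$, such that every $f\in C^\infty(M)$ satisfies
\[
\min_{c\in\R}\|f-c\|_U\leq C\big(\|Xf\|_U+\|Yf\|_U\big).
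\]
\end{prop}

\begin{proof}
Let $\Omega$ be the interior of $M$ with the finitely many critical points of $\rho$ removed. It is connected. Flowing a small coordinate cube in a level set of $\rho$ along $Z$, we find around each point of $\Omega$ a \emph{box} $Q=(0,1)^{m-1}\times I_Q$, relatively compact in a chart of $\Omega$ in which $x_m=\rho$ and $\partial_m=Z$. Join the components of $\Sigma\times[1,2]$ by finitely many paths in $\Omega$, and cover the resulting compact connected set by finitely many boxes that meet it. Their union $U$ is connected, and $\overline U\subset\Omega$.

Cutting off $Z$ near the critical points gives a smooth field $X$ on $M$ that equals $Z$ on $U$ and on $\Sigma\times[0,2]$. For each box $Q$ of the cover and each $i<m$, choose a closed interval $J_{Q,i}\subset I_Q$ of positive length, in such a way that all these intervals are pairwise disjoint. Short intervals around distinct points will do. The slabs $Q_i=Q\cap\rho^{-1}(J_{Q,i})$ then have pairwise disjoint closures. So there is a smooth field $Y$ on $M$ that agrees on every slab $Q_i$ with the coordinate field $\partial_i$ of the box $Q$.

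Write $E=\|Xf\|_U+\|Yf\|_U$. On each box $dV_g$ is comparable to Lebesgue measure, so Proposition \ref{prop:box} provides constants $c_Q$ with $\|f-c_Q\|_Q\leq CE$. If two boxes $Q,Q'$ meet, their intersection has positive volume and
\[
|c_Q-c_{Q'}|\Vol(Q\cap Q')^{1/2}\leq\|f-c_Q\|_Q+\|f-c_{Q'}\|_{Q'}\leq CE.
\]
Since $U$ is connected and the cover is finite, any two of the $c_Q$ differ by at most $CE$. Taking $c$ to be one of them, we get $\|f-c\|_U\leq CE$.
\end{proof}

\section{\bf Large eigenvalues on arbitrary manifolds}\label{sec:large}

The next statement is pointwise linear algebra, and it is the only place where $m\geq3$ is needed. The fields $X,Y$ may vanish or be linearly dependent.

\begin{prop}\label{prop:metric}
Let $X,Y$ be smooth vector fields on $M$ and let $a>0$ be a constant with $|X|_g^2+|Y|_g^2\leq a$. For every smooth function $w\geq1$ on $M$ there is a smooth Riemannian metric $g'$ such that $dV_{g'}=dV_g$, $g'=g$ wherever $w=1$, and
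\[
w\big((Xf)^2+(Yf)^2\big)\leq a\,|df|_{g'}^2\qquad\text{for all }f\in C^\infty(M).
\]
\end{prop}

\begin{proof}
Define quadratic forms on $T^*M$ by
\[
s(\xi)=\frac{\xi(X)^2+\xi(Y)^2}{a},\qquad q(\xi)=|\xi|_g^2+(w^3-1)\,s(\xi).
\]
The form $s$ has rank at most two, and $0\leq s(\xi)\leq|\xi|_g^2$. It follows that $q\geq w^3s$, that the eigenvalues of $q$ relative to $|\cdot|_g^2$ lie in $[1,w^3]$, and that at most two of them differ from $1$. Their product $D$, the determinant of $q$, is thus a smooth function with $1\leq D\leq w^6$. Define $g'$ through its dual norm,
\[
|\xi|_{g'}^2=D^{-1/m}q(\xi).
\]
This form has determinant $1$ relative to $|\cdot|_g^2$, so $dV_{g'}=dV_g$, and it equals $|\xi|_g^2$ wherever $w=1$. Finally, $|\xi|_{g'}^2\geq w^{3-6/m}s(\xi)\geq w\,s(\xi)$ because $m\geq3$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $X,Y,U$ from Proposition \ref{prop:fields}. Only small $\eps$ matter, so let $0<\eps<\min_{\overline U}\rho$; in particular $\eps<1$. Choose a smooth function $w=w(\rho)\geq1$ with
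\[
w=1\ \text{ where }\rho\leq\eps/2,\qquad w=1/\eps\ \text{ where }\rho\geq\eps.
\]
Then $w=1/\eps$ on $U$, and $\int_0^2w(\tau)^{-1}d\tau\leq3\eps$. Let $g_\eps$ be the metric given by Proposition \ref{prop:metric}, with $a$ fixed independently of $\eps$. It equals $g$ near $\Sigma$ and has the volume element of $g$.

Given $f\in C^\infty(M)$, Proposition \ref{prop:fields} yields $c\in\R$ with
\begin{equation}\label{eq:interior}
\int_U(f-c)^2\,dV_g\leq C\eps\int_Uw\big((Xf)^2+(Yf)^2\big)\,dV_g.
\end{equation}
For $(x,t)\in\Sigma\times[1,2]$ we have $f(x,0)=f(x,t)-\int_0^t(Xf)(x,\tau)\,d\tau$. By the Cauchy--Schwarz inequality with weight $w$,
\[
(f(x,0)-c)^2\leq2(f(x,t)-c)^2+6\eps\int_0^2w(\tau)\,(Xf)(x,\tau)^2\,d\tau.
\]
Integrate this over $\Sigma\times[1,2]\subset U$ with respect to $dV_\Sigma\,dt$, a measure comparable to $dV_g$ on $\Sigma\times[0,2]$. Using \eqref{eq:interior} and then Proposition \ref{prop:metric}, we obtain
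\[
\int_\Sigma(f-c)^2\,dV_\Sigma
\leq C\eps\int_Mw\big((Xf)^2+(Yf)^2\big)\,dV_g
\leq C\eps\int_M|df|_{g_\eps}^2\,dV_{g_\eps}.
\]
Since $g_\eps$ and $g$ induce the same measure on $\Sigma$, the characterization \eqref{eq:var} gives $\sigma_1(M,g_\eps)\geq1/(C\eps)$.
\end{proof}

\begin{rem}
Girouard and Polymerakis \cite{GP} ask for the supremum $S(M,g)$ of $\sigma_1$ over the metrics of unit volume that equal $g$ on $\Sigma$. As they do in a similar step, we can normalize the volume conformally: the metric $e^{b\rho}g$ equals $g$ on $\Sigma$, and its volume takes every positive value as $b$ ranges over $\R$. Applying Theorem \ref{thm:main} to the one of unit volume shows that $S(M,g)=+\infty$ whenever $m\geq3$.
\end{rem}

\end{document}
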